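\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{proposition}{Proposition}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\lp}{\lessapprox}

\begin{document}

\title{The odd moments of squarefree numbers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{squarefree numbers, odd moments, singular series, Riemann zeta-function}
\subjclass[2020]{11N25, 11N37, 11M26}

\begin{abstract}
For every odd $k\ge3$ we prove that the $k$-th central moment of the number of squarefree integers in an interval of length $H$ is $\Omega_-(H^{(k-2)/4})$. On the Riemann Hypothesis the exponent $(k-2)/4$ is exact in mean square. The proof reduces all odd moments to the third, whose size is controlled by the zeros of the zeta-function and by rational points on conics.
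\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the sequence of moments
\begin{equation}\label{Mk}
M_k(H)=\lim_{X\to\infty}\frac1X\sum_{n\le X}\Big(\sum_{h=1}^{H}\mu^2(n+h)-\varrho H\Big)^k,\qquad \varrho=\frac6{\pi^2},
\end{equation}
which describe the number of squarefree integers in a random interval of length $H$. On expanding the power, $M_k(H)$ becomes a centered sum of the singular series for tuples of squarefree numbers found by Mirsky \cite{Mirsky}. Hall \cite{Hall82} proved that
\begin{equation}\label{variance}
M_2(H)\sim AH^{\frac12},\qquad A=\frac{\zeta(3/2)}{\pi}\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big).
\end{equation}
In \cite{Hall89} he took up the problem of the size of the higher moments and showed that $M_k(H)\ll H^{(k-1)/2}$. Nunes \cite{Nunes} lowered the exponent to $k/4+\epsilon$. The strongest result so far is that of Gorodetsky, Mangerel and Rodgers \cite{GMR}: for some $c>0$,
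\begin{equation}\label{GMR}
M_k(H)=\mu_kM_2(H)^{\frac k2}+O(H^{\frac k4-\frac ck}),
\end{equation}
where $\mu_k=1\cdot3\cdots(k-1)$ for even $k$ and $\mu_k=0$ for odd $k$. This determines the even moments. For the odd moments it gives only an upper bound, and we know of no lower bound in the literature.

The corresponding question for reduced residues is better understood. Montgomery and Vaughan \cite{MV86} conjectured that there the odd $k$-th moment is bounded by the $\frac{k-1}2$-th power of the variance. Bloom and Kuperberg \cite{BK} proved this up to logarithms, and they expect it to be sharp. By analogy one would guess that $M_k(H)$ has order $H^{(k-1)/4}$. We will see that the exponent to expect is instead $(k-2)/4$.

Our first result expresses every odd moment through the third, and also improves \eqref{GMR} for even $k$. In the theorems $H$ is a positive integer, and implied constants may depend on $k$ and $\epsilon$.

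\begin{theorem}\label{thm1}
For each odd $k\ge5$ there is an $\eta>0$ such that
\begin{equation}\label{odd}
M_k(H)=\binom k3\mu_{k-3}\,M_2(H)^{\frac{k-3}2}M_3(H)+O(H^{\frac{k-2}4-\eta}).
\end{equation}
For each even $k\ge4$ we have $M_k(H)=\mu_kM_2(H)^{k/2}+O(H^{\frac k4-\frac13+\epsilon})$.
\end{theorem}

The terms that produce the main term in \eqref{variance} are weighted by $\mu^2$. In the third moment the same terms are weighted by $\mu^3=\mu$, and so they cancel to an extent measured by the zeros of $\zeta(s)$. Let $\Theta$ be the supremum of the real parts of these zeros.

\begin{theorem}\label{thm2}
For odd $k\ge3$ we have
\begin{equation}\label{ms}
\Big(\frac1Y\sum_{H\le Y}M_k(H)^2\Big)^{\frac12}\ll Y^{\frac{k-3}4+\frac\Theta2+\epsilon}.
\end{equation}
On the Riemann Hypothesis the right side is $Y^{\frac{k-2}4+\epsilon}$.
\end{theorem}

For an individual $H$ we meet the same kind of sum as in the error term for the number of squarefree integers up to $x$, and we obtain a weaker bound.

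\begin{theorem}\label{thm3}
For odd $k\ge3$ we have $M_k(H)\ll H^{\frac{k-2}4+\frac1{12-8\Theta}+\epsilon}$.
\end{theorem}

The trivial inequality $\Theta\le1$ already gives $M_k(H)\ll H^{(k-1)/4+\epsilon}$, and any zero-free half-plane rules out the exponent $(k-1)/4$. The bound $\Theta\le\frac78$ of the preprint \cite{OAI} gives the exponent $\frac{k-1}4-\frac1{16}$ in Theorem \ref{thm2} and $\frac{k-1}4-\frac1{20}$ in Theorem \ref{thm3}. A proof of the Riemann Hypothesis is reported in \cite[\S6.2]{Guo} to have been announced. Our arguments use neither statement.

The lower bound needs no hypothesis, and it comes with a sign.

\begin{theorem}\label{thm4}
For odd $k\ge3$ we have
\[ \limsup_{Y\to\infty}\,Y^{-\frac{k+2}4}\sum_{H\le Y}\max\big(0,-M_k(H)\big)>0. \]
In particular $M_k(H)=\Omega_-(H^{\frac{k-2}4})$.
\end{theorem}

By Cauchy's inequality the left side of \eqref{ms} is therefore $\Omega(Y^{(k-2)/4})$. Thus on the Riemann Hypothesis Theorems \ref{thm2} and \ref{thm4} determine the mean square exponent of every odd moment. We do not prove a pointwise upper bound with this exponent, and we do not decide whether $M_k(H)$ changes sign infinitely often.

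In Section 2 we separate a factor $1/\zeta(2s)$ from the Mellin transform of $M_3(H)$. A factorization of this kind, combined with an oscillation theorem, was used for the prime pair singular series by Goldston and Suriajaya \cite{GS}. Here the remaining factor is not an Euler product. Pythagorean triples force it to be singular at $s=\frac14$, and the sign in Theorem \ref{thm4} is that of $\zeta(\frac12)$.

Theorem \ref{thm1} rests on a bound for the number of vanishing sums of fractions with no vanishing subsum. Following Bloom and Kuperberg \cite{BK}, we use relative greatest common divisors and determine the fractions one at a time by congruences and spacing. To exploit the absence of subsums we merge pairs of fractions whose denominators largely cancel, and then average over the order in which the fractions are chosen.

\section{The Mellin Transform of $M_3(H)$}

For real $H>0$ put $\Delta(x,H)=\sum_{x<n\le x+H}\mu^2(n)-\varrho H$, and let $M_k(H)$ be the mean of $\Delta(x,H)^k$ over real $x>0$. This agrees with \eqref{Mk} when $H$ is an integer.

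Define $\Delta_z$ and $M_{k,z}$ in the same way from the periodic function $f_z(n)=\sum_{d\le z,\,d^2\mid n}\mu(d)$, with the mean of $f_z$ in place of $\varrho$. We have $f_z=\mu^2$ outside a set of upper density $O(1/z)$. Also $|f_z(n)|\le2^{\#\{p:\,p^2\mid n\}}$, and every power of this majorant has a finite mean. By Cauchy's inequality the upper mean of $|f_z-\mu^2|^k$ is $O(z^{-1/2})$. Hence $M_k(H)$ exists, and
\begin{equation}\label{trunc}
M_k(H)=M_{k,z}(H)+O\big((H+1)^kz^{-\frac1{2k}}\big).
\end{equation}

Let $\cQ$ be the group of rationals with cube-free denominator. For $\nu\in\cQ$ let $q(\nu)$ be the product of the primes dividing the denominator, and put
\[ c_z(\nu)=\sum_{\substack{d\le z\\ q(\nu)\mid d}}\frac{\mu(d)}{d^2},\qquad c(\nu)=\lim_{z\to\infty}c_z(\nu)=\varrho\prod_{p\mid q(\nu)}\frac{-1}{p^2-1}. \]
Thus $c_z(\nu)\ll q(\nu)^{-2}\asymp|c(\nu)|$. We set $c(\nu)=0$ for rationals outside $\cQ$. Since $f_z(n)=\sum_{\nu\in\cQ/\mathbb Z}c_z(\nu)e(n\nu)$, we have for integers $H$
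\begin{equation}\label{discrete}
M_{k,z}(H)=\sum_{\substack{\nu_1,\dots,\nu_k\in\cQ^*\\ \nu_1+\dots+\nu_k=0}}\ \prod_{j=1}^kc_z(\nu_j)\sum_{h=1}^He(h\nu_j),
\end{equation}
where $\cQ^*$ is the set of nonzero elements of $\cQ/\mathbb Z$. For real $H$ we use the boundedly convergent Fourier series
\begin{equation}\label{cont}
\Delta_z(x,H)=\sum_{\nu\in\cQ\setminus\{0\}}c_z(\nu)\frac{\sin\pi\nu H}{\pi\nu}\,e\big(\nu(x+\tfrac H2)\big),
\end{equation}
which is valid for almost all $x$.

\begin{lemma}\label{interp}
For integers $h\ge1$ and $0\le t\le1$ we have $M_3(h+t)=(1-t)M_3(h)+tM_3(h+1)+O(1)$.
\end{lemma}

\begin{proof}
On $[n,n+1)$ the function $\Delta(x,h+t)$ equals $\Delta(n,h)-\varrho t$ on a set of measure $1-t$, and $\Delta(n,h+1)+\varrho(1-t)$ elsewhere. Since $M_1=0$, the error in the lemma is $3\varrho t(1-t)(M_2(h+1)-M_2(h))+O(1)$. Let $\|\nu\|$ be the distance from $\nu$ to the nearest integer. Then \eqref{discrete} gives
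\[ M_2(h+1)-M_2(h)\ll\sum_{\nu\in\cQ^*}\frac1{q(\nu)^4\|\nu\|}\ll\sum_q\frac{\log 2q}{q^2}\ll1. \qedhere \]
\end{proof}

For coprime positive integers $m,n$ write
\[ P=mn(m+n),\qquad \dd=\prod_{p^2\mid P}p. \]

\begin{lemma}\label{conics}
Let $1\le M\le N$ and $D\ge1$. The number of coprime pairs with $m\asymp M$, $n\asymp N$ and $\dd\asymp D$ is $\ll N^\epsilon(MN^2)^{2/3}/D$. Consequently, for small $\epsilon=\epsilon(\sigma)>0$, the series
\begin{equation}\label{series}
\sum_{\substack{m\le n\\ (m,n)=1}}m^{\tau}n^{\sigma-\tau}P^{\epsilon-1}\dd^{2-2\sigma}
\end{equation}
converges if $\frac14<\sigma<1$ and $\tau=\sigma-\frac16$, and also if $\frac12<\sigma<\frac23$ and $\tau=0$.
\end{lemma}

\begin{proof}
Put $W=MN^2$. Write $m=a_1x_1^2$, $n=a_2x_2^2$ and $m+n=a_3x_3^2$ with $x_1x_2x_3=\dd$, and confine each $x_i$ to a dyadic range $x_i\asymp X_i$. The $a_i$ are pairwise coprime, and so are the $x_i$.

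Browning and Heath-Brown \cite[Corollary 2]{BHB} proved that for pairwise coprime $a_i$ the equation $a_1x_1^2+a_2x_2^2=a_3x_3^2$ has
\[ \ll\Big(1+\Big(\frac{X_1X_2X_3}{a_1a_2a_3}\Big)^{\frac13}\Big)d(a_1a_2a_3) \]
primitive solutions with $x_i\ll X_i$. There are $O(W/D^2)$ triples $(a_1,a_2,a_3)$, each with product $\asymp W/D^2$. This gives the bound $N^\epsilon(W/D^2+W^{2/3}/D)$, which suffices when $D^3\ge W$.

When $D^3<W$ we fix the $x_i$ instead. The points $(m,n)$ then lie in a lattice of determinant $\dd^2$, and no two are proportional. Hence there are $O(1+MN/D^2)$ of them. The total is $\ll D+MN/D\ll W^{2/3}/D$.

A dyadic block therefore contributes $\ll N^{O(\epsilon)}M^\tau N^{\sigma-\tau}W^{-1/3}D^{1-2\sigma}$ to \eqref{series}, where $D\ll W^{1/2}$. Apart from the factor $N^{O(\epsilon)}$, for $\tau=\sigma-\frac16$ this is $\ll N^{1/2-2\sigma}$ if $\sigma\le\frac12$, and $\ll N^{\sigma-1}$ if $\sigma\ge\frac12$. For $\tau=0$ and $\sigma>\frac12$ it is $\ll N^{\sigma-2/3}$.
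\end{proof}

Let $s=\sigma+it$. For a prime $p$ put $\kappa=1/(p^2-1)$ and $Z=p^{3-s}$, and define
\begin{equation}\label{local}
L_p(s)=\frac Z{Z-1}+\begin{cases}
-\kappa^3Z-\kappa^3Z^2 & \text{if } p\nmid P,\\
\kappa^2Z-\kappa^3Z^2 & \text{if } p\,\|\,P,\\
\kappa^2Z+\kappa^2Z^2 & \text{if } p^2\mid P.
\end{cases}
\end{equation}
We then set
\begin{equation}\label{DG}
\cD(s)=\sum_{(m,n)=1}\frac{m^s+n^s-(m+n)^s}{P}\prod_p\frac{L_p(s)}{1-p^{-2s}},\qquad
\cG(s)=\frac{3\varrho^3}{2\pi^3}(2\pi)^s\frac{\Gamma(1-s)}s\sin\frac{\pi s}2.
\end{equation}

\begin{lemma}\label{mellin}
The function $\cD(s)$ is analytic for $\frac14<\sigma<1$. It satisfies $\cD(s)\ll|s|^{\sigma-1/6}$ in each closed substrip, and $\cD(s)\ll_\sigma1$ for $\frac12<\sigma<\frac23$. Moreover
\begin{equation}\label{mobius}
M_3(H)=\sum_{g=1}^\infty\mu(g)V(H/g^2),
\end{equation}
where $V$ is continuous on $(0,\infty)$ and, for $\frac14<\sigma<1$,
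\begin{equation}\label{V}
V(u)\ll_\sigma u^\sigma,\qquad\int_0^\infty\frac{V(u)}{u^{s+1}}\,du=\cG(s)\cD(s).
\end{equation}
Hence, for $\frac12<\sigma<1$,
\begin{equation}\label{M(s)}
\int_0^\infty\frac{M_3(H)}{H^{s+1}}\,dH=\cM(s):=\frac{\cG(s)\cD(s)}{\zeta(2s)}.
\end{equation}
\end{lemma}

\begin{proof}
Among three nonzero rationals with sum zero, one differs in sign from the other two. Once its position and sign are chosen, which can be done in six ways, the triple is given by $\lambda m$, $\lambda n$, $-\lambda(m+n)$ with $(m,n)=1$ and $\lambda$ a positive rational. Cubing \eqref{cont}, averaging, and letting $z\to\infty$, we obtain
\begin{equation}\label{M3}
M_3(H)=\frac{6\varrho^3}{\pi^3}\sum_{(m,n)=1}\frac1P\sum_\lambda a_{m,n}(\lambda)S_{m,n}(\lambda H),
\end{equation}
provided that this series converges absolutely. Here
\[ a_{m,n}(\lambda)=\frac{c(\lambda m)c(\lambda n)c(\lambda(m+n))}{\varrho^3\lambda^3},\qquad S_{m,n}(u)=\sin(\pi mu)\sin(\pi nu)\sin(\pi(m+n)u). \]

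The function $a_{m,n}$ is multiplicative on the positive rationals. A prime divides at most one of $m$, $n$, $m+n$, and from this we find that $\sum_{j\in\mathbb Z}a_{m,n}(p^j)p^{js}=L_p(s)$. The three terms in \eqref{local} come from $j\ge0$, $j=-1$ and $j=-2$. Put
\[ b_{m,n}(\lambda)=\sum_{g\ge1}a_{m,n}(\lambda g^2),\qquad\text{so that}\qquad a_{m,n}(\lambda)=\sum_{g\ge1}\mu(g)b_{m,n}(\lambda g^2). \]
The Euler factor of $b_{m,n}$ is $L_p(s)/(1-p^{-2s})$.

Suppose that $\frac14\le\sigma\le1$. Expand $L_p(s)-(1-p^{-2s})$ in powers of $p^s$ and add the absolute values of the terms. The result is $O(p^{-2})$, $O(p^{-5/4})$ and $O(p^{2-2\sigma})$ in the three cases of \eqref{local}. Therefore
\begin{equation}\label{bsum}
\sum_\lambda|b_{m,n}(\lambda)|\lambda^\sigma\ll P^\epsilon\dd^{2-2\sigma}.
\end{equation}

Define $V(H)$ to be the right side of \eqref{M3} with $b_{m,n}$ in place of $a_{m,n}$. Since $S_{m,n}(u)\ll(u\min(m,n))^\sigma$, Lemma \ref{conics} and \eqref{bsum} show that the series for $V(u)$, taken with absolute values, is $O_\sigma(u^\sigma)$ for $\frac14<\sigma<1$. The convergence is locally uniform in $u$. Choosing $\sigma>\frac12$, we obtain both the absolute convergence of \eqref{M3} and the identity \eqref{mobius}.

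The transform in \eqref{V} follows on integrating termwise, using
\[ 4\sin\alpha\sin\beta\sin(\alpha+\beta)=\sin2\alpha+\sin2\beta-\sin(2\alpha+2\beta),\qquad
\int_0^\infty\frac{\sin u}{u^{s+1}}\,du=\frac{\Gamma(1-s)}s\sin\frac{\pi s}2. \]
Then \eqref{M(s)} follows from \eqref{mobius}. Finally, for $m\le n$ and $0\le\tau\le\sigma$,
\[ m^s+n^s-(m+n)^s\ll m^\sigma+n^\sigma\min(1,|s|m/n)\ll|s|^\tau m^\tau n^{\sigma-\tau}. \]
The assertions about $\cD(s)$ now follow from \eqref{bsum} and Lemma \ref{conics}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section $H\ge2$ is an integer and $K=H^{1/2}$. We write each $\nu\in\cQ^*$ as $a/q^2$, where $q=q(\nu)$ and $-q^2/2<a\le q^2/2$. Thus $a\ne0$, and $p^2\nmid a$ for $p\mid q$. The factor attached to $\nu$ in \eqref{discrete} is $O(w(\nu))$, where
\[ w(\nu)=\frac{H}{q^2(1+H\|\nu\|)}\le\min\Big(\frac1{|a|},\frac H{q^2}\Big)\le1. \]
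All fractions will satisfy $q(\nu)\le H^C$ for a fixed $C$. We write $A\lp B$ if $A\ll H^\epsilon B$ for every $\epsilon>0$, with a constant depending on $k$, $C$ and $\epsilon$.

Call a tuple of elements of $\cQ^*$ \emph{irreducible} if its sum vanishes and no nonempty proper subsum does. Let $T_k$ be the sum of $w(\nu_1)\cdots w(\nu_k)$ over the irreducible $k$-tuples with all $q(\nu_j)\le H^C$.

\begin{proposition}
We have $T_2\ll K$, and $T_k\lp K^{k/3}$ for $k\ge3$. Further, $T_5\lp K^{3/2-\delta}$ for some $\delta=\delta(C)>0$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $z=H^{4k^2}$. By \eqref{trunc} we have $M_j=M_{j,z}+O(H^{-k})$ for $j\le k$, so it is enough to prove the theorem for the $M_{j,z}$.

Every tuple in \eqref{discrete} can be partitioned into irreducible blocks. By the Proposition a block of size $j$ contributes $\lp K^{j/2-\delta_j}$, where
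\[ \delta_2=0,\qquad\delta_3=\tfrac12,\qquad\delta_4=\tfrac23,\qquad\delta_5=1+\delta,\qquad\delta_j=j/6\quad(j\ge6). \]
In particular the total weight of all $j$-tuples with sum zero is $\lp K^{\lfloor j/2\rfloor}$.

Call a partition of $\{1,\dots,k\}$ \emph{basic} if it consists of pairs, together with one triple when $k$ is odd. For any other partition into blocks of size at least $2$, the sum of the $\delta_j$ is at least $\frac23$ when $k$ is even, and at least $\min(\frac76,1+\delta)$ when $k$ is odd. So the tuples that have no basic partition into blocks of sum zero are absorbed by the error terms.

For a given basic partition, the tuples whose blocks all have sum zero contribute exactly $M_{2,z}^{k/2}$ or $M_{2,z}^{(k-3)/2}M_{3,z}$, according to the parity of $k$. The number of basic partitions is $\mu_k$ or $\binom k3\mu_{k-3}$ respectively.

It remains to bound the tuples counted by two different basic partitions. Some pair $\{i,j\}$ of the first partition is not a block of the second. The block of the second that contains $i$ cannot contain $j$, since its third entry would then vanish. Hence $\nu_i$ and $\nu_j=-\nu_i$ are determined by the other $k-2$ entries, which have sum zero. As $w\le1$, these tuples have total weight $\lp K^{\lfloor k/2\rfloor-1}$, and this is acceptable.
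\end{proof}

The Proposition requires two lemmas. In both we use the following fact: if a set of points of $\mathbb R/\mathbb Z$ has spacing at least $1/R$, then
\begin{equation}\label{spacing}
\sum_\nu\frac1{1+H\|\nu\|}\lp1+\frac RH.
\end{equation}

\begin{lemma}\label{one}
Fix $b$, $m$ and a rational $\xi$. The sum of $w(\nu)$ over the $\nu\in\cQ^*$ such that $q(\nu)=bmf$ with $f\asymp F$, and such that $\nu+\xi$ has denominator coprime to $b$, is
\[ \lp\min\Big(1+\frac F{b^2},\ \frac H{(bmF)^2}+\frac{F^2}{b^2}\Big). \]
\end{lemma}

\begin{proof}
Let $\nu=a/(bmf)^2$ and $\nu_0=a_0/(bmf_0)^2$ be two such fractions. The denominator of $\nu-\nu_0$ is coprime to $b$, so it divides $(mff_0)^2$. The second bound follows from \eqref{spacing} with $R\asymp m^2F^4$.

We also have $af_0^2\equiv a_0f^2\pmod{b^2}$. Keep $\nu_0$ fixed and put $r=(a_0,b)$, so that $a_0/r$ is coprime to $b$. Then $r\mid a$. For a given $a$ the number $f$, which is coprime to $b$, lies in $\lp1$ classes modulo $b^2/r$. The sum is therefore
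\[ \lp\sum_{\substack{0<|a|\le H^{2C}\\ r\mid a}}\frac1{|a|}\Big(1+\frac{Fr}{b^2}\Big)\lp1+\frac F{b^2}. \qedhere \]
\end{proof}

Next suppose that $\nu_1+\nu_2=\xi$, with all three in $\cQ^*$, and write $\nu_i=a_i/q_i^2$. There is a unique factorization
\begin{equation}\label{pair}
q_1=ymu,\qquad q_2=ymv,\qquad(q_1,q_2)=ym,\qquad q(\xi)=muv.
\end{equation}
Thus $y$ is the product of the primes that disappear on addition. We call the pair \emph{close} if $y^2m\ge K$. Note that
\begin{equation}\label{pairid}
a_1v^2+a_2u^2=y^2\cdot q(\xi)^2\tilde\xi,
\end{equation}
where $\tilde\xi$ is one of the two representatives of $\xi$ in $(-1,1)$. Here $q(\xi)^2\tilde\xi$ is a nonzero integer.

\begin{lemma}\label{two}
Fix $\xi\in\cQ^*$. The sum of $w(\nu_1)w(\nu_2)$ over the close pairs with $\nu_1+\nu_2=\xi$ is $\lp w(\xi)$. The same sum over the pairs that are not close and have $q_i\asymp Q_i$ is
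\[ \lp\min(1,H/Q_1^2)\min(1,H/Q_2^2). \]
\end{lemma}

\begin{proof}
By the divisor bound we may fix $m,u,v$, and we may suppose that $y\asymp Y$. For two solutions the denominator of $\nu_1-\nu_1'=\nu_2'-\nu_2$ divides $(yy'm)^2$, because $(u,v)=1$. So \eqref{spacing} applies to the values of $\nu_1$, and also to those of $\nu_2$, with $R\asymp Y^4m^2$.

Since $q_1q_2=y^2m\,q(\xi)$ and $\|\xi\|\le\|\nu_1\|+\|\nu_2\|$, we have
\[ w(\nu_1)w(\nu_2)\le w(\xi)\frac H{y^4m^2}\Big(\frac1{1+H\|\nu_1\|}+\frac1{1+H\|\nu_2\|}\Big). \]
The sum is thus $\lp w(\xi)(1+H/R)$. For close pairs $R\gg H$, and the first assertion follows.

For the other pairs $R\ll H$. By \eqref{spacing} the sum is then $\lp(H/Q_1^2)\min(1,H/Q_2^2)$, and the same holds with the indices exchanged. This suffices unless both $Q_i^2<H$. In that case we use \eqref{pairid}, which shows that $a_1$ and $a_2$ leave at most two values for $y$. The sum is then $\ll\sum|a_1a_2|^{-1}\lp1$.
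\end{proof}

\begin{proof}[Proof of the Proposition]
First, $T_2\le\sum_\nu w(\nu)^2\ll\sum_q\min(1,H/q^2)\ll K$.

Now let $k\ge3$. If two entries of an irreducible tuple are replaced by their sum, the tuple remains irreducible. By Lemma \ref{two}, the tuples containing a close pair therefore contribute $\lp T_{k-1}$, with $2C$ in place of $C$. By induction this is $\lp K^{k/3}$, and for $k=5$ it is $\lp K^{4/3}$. From now on we consider only tuples without a close pair.

For nonempty $S\subseteq\{1,\dots,k\}$ let $g_S$ be the product of the primes that divide $q_j$ exactly when $j\in S$. As the sum of the $\nu_j$ vanishes, $g_S=1$ when $|S|=1$, and we consider only sets with $|S|\ge2$. At the cost of a power of $\log H$ we may suppose that $K^{x_S}\le g_S<2K^{x_S}$, for fixed exponents $0\le x_S\le2C$. Write $x_{ij}=x_{\{i,j\}}$ and $t_+=\max(t,0)$, and put
\[ \lambda_j=\sum_{S\ni j}x_S,\qquad\beta_j=(\lambda_j-1)_+,\qquad s_{ij}=x_{ij}+\sum_{S\ni i,j}x_S. \]
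The sum $\nu_i+\nu_j$ is minus the sum of the other entries, so $g_{\{i,j\}}$ divides the number $y$ of \eqref{pair} for this pair. Since the pair is not close, it follows that
\begin{equation}\label{sij}
s_{ij}\le1.
\end{equation}
We call an exponent $E$ \emph{admissible} if the tuples under consideration have total weight $\lp K^E$.

\medskip
\noindent{\it Step 1. The bound $K^{k/3}$.}
Order the indices in any way, and choose the $\nu_j$ one after another. Let $f_j$ be the sum of the $x_S$ over the sets whose first element is $j$, and $b_j$ the sum over the sets whose last element is $j$.

When we reach $\nu_j$, write $q_j=bmf$. Here $f$ and $b$ are the products of the $g_S$ with first and last element $j$ respectively. Both $b$ and $m$ divide the product of the earlier $q_i$, so they can be chosen in $\lp1$ ways. The sum of $\nu_j$ and the earlier entries is minus the sum of the later ones, so its denominator is coprime to $b$. By Lemma \ref{one} the exponent $\sum_jn_j$ is admissible, where
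\begin{equation}\label{nj}
n_j=\min\big((f_j-2b_j)_+,\ \max(2-2\lambda_j,\,2f_j-2b_j)\big).
\end{equation}

Reversing the order exchanges $f_j$ and $b_j$. Put $d_j=|f_j-b_j|\le1+\beta_j$. In one of the two orders $n_j\le d_j$, and in the other $n_j\le-2\min(\beta_j,d_j)$. The sum of these two values is at most $(d_j-\beta_j)_+\le d_j/(1+\beta_j)$. Hence
\[ \frac12\sum_{j=1}^k\frac{d_j}{1+\beta_j} \]
is admissible for every order. It is therefore enough to prove that, for a uniformly random order,
\begin{equation}\label{mean}
\mathbb E\,d_j\le\tfrac23(1+\beta_j).
\end{equation}

Fix $j$. We have $f_j-b_j=\sum_{S\ni j}x_S\varepsilon_S$, where $\varepsilon_S$ is $1$, $-1$ or $0$ according as $j$ is first in $S$, last in $S$, or neither. Regard $x_S$ as a mass placed on $S$. Add a dummy set with $\varepsilon=0$ to bring the total mass up to $1+\beta_j$. If $|S|\ge3$ then $\mathbb E|\varepsilon_S|=2/|S|\le\frac23$. If $i\notin S$ and $|S|=r\ge2$, then
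\[ \mathbb E\,|\varepsilon_{\{i,j\}}+\varepsilon_S|=1-\frac2r+\frac4{r+1}\le\frac43, \]
and the bound $\frac43$ also holds when $S$ is the dummy. By the triangle inequality, \eqref{mean} follows if we can pair off equal masses so that all the mass on each set $\{i,j\}$ is paired with mass on sets not containing $i$.

If no two-element set carries more than half of the mass on two-element sets, these masses can be paired among themselves. Otherwise let $\{i,j\}$ be the set that does. By \eqref{sij}, the mass on the sets not containing $i$, including the dummy, is $1+\beta_j-(s_{ij}-x_{ij})\ge x_{ij}$. We pair $\{i,j\}$ first with all the other two-element sets, and then with the remaining sets not containing $i$. This proves \eqref{mean}.

\medskip
\noindent{\it Step 2. Two further bounds for $k=5$.}
Put $c_{ij}=\lambda_i+\lambda_j-s_{ij}$. This is the sum of the $x_S$ over the sets that meet both $\{i,j\}$ and its complement. We claim that, for every labeling of the indices, the exponent
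\begin{equation}\label{I}
\min\big(c_{12},\,\max(\lambda_1,c_{12}-x_{12})\big)+(c_{45}-c_{12})_+-2\beta_4-2\beta_5
\end{equation}
is admissible.

To choose $\nu_1$ and $\nu_2$, we may fix $a_1$, $a_2$ and the $g_S$ that occur in $c_{12}$. By \eqref{pairid}, $g_{\{1,2\}}$ then divides a known nonzero integer, and we obtain the exponent $c_{12}$. Alternatively \eqref{nj} gives $n_1+n_2\le\max(\lambda_1,c_{12}-x_{12})$. For $\nu_3$ we use \eqref{nj} and the identity $f_3-b_3=c_{45}-c_{12}$. For $\nu_4$ and $\nu_5$ we use the second part of Lemma \ref{two}. This proves the claim.

Next, let $S_1$ and $S_2$ be three-element sets whose union is $\{1,\dots,5\}$. We claim that
\begin{equation}\label{II}
\sum_Sx_S-x_{S_1}-x_{S_2}
\end{equation}
is admissible. Fix all the $a_j$, and all the $g_S$ except $y_1=g_{S_1}$ and $y_2=g_{S_2}$. Since $w(\nu_j)\le1/|a_j|$, it suffices to show that there are $\lp1$ pairs $(y_1,y_2)$. The equation has the form
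\[ \frac{A_1}{y_1^2}+\frac{A_2}{y_2^2}+\frac{A_3}{y_1^2y_2^2}=\ell, \]
where $\ell$ is an integer with $|\ell|\le2$ and the $A_i$ are fixed rationals of height $H^{O(1)}$. By irreducibility none of the three terms on the left is an integer.

If $\ell\ne0$ then $(\ell y_1^2-A_1)(\ell y_2^2-A_2)=\ell A_3+A_1A_2$. Both factors are nonzero, and the divisor bound applies. If $\ell=0$ then $A_2y_1^2+A_1y_2^2=-A_3$. Here we use the classical fact that, for nonzero integers $a,b,c$, the equation $ax^2+by^2=c$ has $O((|abc|B)^\epsilon)$ solutions with $1\le x,y\le B$; see \cite[Lemma 3.5]{VW}.

\medskip
\noindent{\it Step 3. One of these exponents is less than $\frac32$.}
The minimum of all the expressions \eqref{I} and \eqref{II} is a continuous function on the compact set of $(x_S)$ satisfying $0\le x_S\le2C$ and \eqref{sij}. So it suffices to show that this minimum is less than $\frac32$ at each point. Suppose that at some point it is not.

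Applying \eqref{I} to a labeling and to its reverse gives
\begin{equation}\label{star}
\max(c_{12},c_{45})\ge\tfrac32+\beta_1+\beta_2+\beta_4+\beta_5
\end{equation}
for every labeling. Put
\[ \alpha_j=(1-\lambda_j)_+,\qquad\gamma_{ij}=\sum_{S\ni i,j}\frac{2x_S}{|S|-1},\qquad e_{ij}=\gamma_{ij}+\alpha_i+\alpha_j-\tfrac12. \]
We have $\gamma_{ij}\le s_{ij}$ and $\sum_{i\ne j}\gamma_{ij}=2\lambda_j$. Therefore
\begin{equation}\label{rows}
c_{ij}\le\tfrac32+\beta_i+\beta_j-e_{ij},\qquad r_j:=\sum_{i\ne j}e_{ij}=2\beta_j+\alpha_j+\sum_{i=1}^5\alpha_i.
\end{equation}
If $e_{12}>0$, then \eqref{star} and \eqref{rows} force each of $e_{34},e_{35},e_{45}$ to be at most $-\beta_1-\beta_2$. This contradicts
\[ 2(e_{34}+e_{35}+e_{45}-e_{12})=r_3+r_4+r_5-r_1-r_2\ge-2\beta_1-2\beta_2. \]
Hence every $e_{ij}\le0$. By the formula for $r_j$, all the $e_{ij}$, $\alpha_j$ and $\beta_j$ must vanish. Thus $\lambda_j=1$, $\gamma_{ij}=\frac12$ and $c_{ij}\le\frac32$ for all $i\ne j$.

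If $x_{12}>0$, then $s_{12}<2\gamma_{12}=1$, and so $c_{12}>1$. The first term of \eqref{I} is then less than $c_{12}$, and \eqref{I} is less than $\max(c_{12},c_{45})\le\frac32$. Hence every $x_{ij}=0$.

Let $t$ be the total mass on three-element sets. Since $\sum_S|S|x_S=5$, we have $t\le\frac53$ and $\sum_Sx_S\le t+\frac14(5-3t)$. There are $15$ pairs $\{S_1,S_2\}$ as in \eqref{II}, and each three-element set belongs to three of them. For one of these pairs $x_{S_1}+x_{S_2}\ge t/5$, and then \eqref{II} is at most $\frac54+\frac t{20}\le\frac43$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

By \eqref{variance} and \eqref{odd}, and since $\Theta\ge\frac12$, we need only treat $k=3$. We use Littlewood's bound $1/\zeta(s)\ll|s|^\epsilon$, which holds in every closed half-plane contained in $\sigma>\Theta$; see the argument of \cite[14.2]{Titchmarsh}. By Stirling's formula, $\cG(s)\ll|s|^{-\sigma-1/2}$ in closed substrips of $0<\sigma<1$.

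\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{mellin}, $\cM(s)$ is analytic for $\Theta/2<\sigma<1$, and $\cM(s)\ll|s|^{-2/3+\epsilon}$ in each closed substrip. It is therefore uniformly square integrable on the vertical lines of such a substrip. By \eqref{M(s)} and the Paley--Wiener theorem for a strip,
\[ \int_0^\infty\frac{M_3(H)^2}{H^{2\sigma+1}}\,dH=\frac1{2\pi}\int_{-\infty}^\infty|\cM(\sigma+it)|^2\,dt<\infty\qquad(\Theta/2<\sigma<1). \]
Thus $\int_1^{Y+1}M_3(H)^2\,dH\ll Y^{1+\Theta+\epsilon}$. By Lemma \ref{interp} we have $M_3(h)^2\ll1+\int_h^{h+1}M_3(H)^2\,dH$ for integers $h\ge1$. Summing over $h\le Y$ gives \eqref{ms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We split \eqref{mobius} at $g=G$, as Montgomery and Vaughan \cite{MV81} do in counting squarefree numbers. By \eqref{V} the terms with $g\le G$ contribute $O(H^{1/4+\epsilon}G^{1/2})$.

On the line $\sigma=\frac12+\epsilon$ we have $\cG(s)\cD(s)\ll|s|^{-1-\epsilon}$. By Mellin inversion the remaining terms equal
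\[ \frac1{2\pi i}\int_{(\frac12+\epsilon)}\cG(s)\cD(s)\Big(\sum_{g>G}\frac{\mu(g)}{g^{2s}}\Big)H^s\,ds. \]
Perron's formula and Littlewood's bound show that the inner sum is $O(G^{\Theta-1+\epsilon}|s|^{\epsilon/2})$. The integral is therefore $O(H^{1/2+\epsilon}G^{\Theta-1+\epsilon})$. The theorem follows on taking $G=H^{1/(6-4\Theta)}$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

The singularity that we need is on the real axis.

\begin{lemma}\label{pole}
For real $\frac14<\sigma\le\frac13$ we have $\cD(\sigma)\gg(\sigma-\frac14)^{-1}$.
\end{lemma}

\begin{proof}
We first check that every term of the series \eqref{DG} is positive. Certainly $m^\sigma+n^\sigma>(m+n)^\sigma$. In \eqref{local} we have $1<Z\le p^{11/4}$. For $p\ge3$ it follows that
\[ L_p(\sigma)\ge1-\frac{p^{-1/2}+p^{-13/4}}{(1-p^{-2})^3}>\frac1{10}, \]
because the fraction decreases with $p$ and equals $0.862\ldots$ at $p=3$. Since $P$ is always even and $2^{11/4}<\frac{27}4$, we also have $L_2(\sigma)\ge1-Z(Z-3)/27>0$.

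We may therefore keep only the terms
\[ m=(u^2-v^2)^2,\qquad n=(2uv)^2,\qquad m+n=(u^2+v^2)^2. \]
Here $U$ runs over large powers of $2$, and $u,v$ run over the integers with $3U<u\le4U$ and $U<v\le2U$ for which
\[ F(u,v)=uv(u-v)(u+v)(u^2+v^2) \]
is squarefree. Such $u$ and $v$ are coprime and of opposite parity. Hence $(m,n)=1$ and $\dd=F(u,v)\asymp U^6$.

For each $U$ there are $\gg U^2$ such pairs. Indeed, if $p$ is odd and $p^2\mid F(u,v)$, then either $p\mid(u,v)$ or $p^2$ divides one of the five factors. Each of these cases accounts for $O(U^2/p^2)$ pairs, uniformly in $p$. For the last factor this follows from $r_2(p^2\ell)\le3r_2(\ell)$, where $r_2$ counts representations as a sum of two squares. Since $F(2,1)=30$, no square of a prime divides all values of $F$. Sieving by the primes up to a large constant now leaves a positive proportion of the pairs.

For the terms we have kept, every prime dividing $P$ divides $\dd$, and then $L_p(\sigma)\ge\kappa^2Z^2\ge p^{2-2\sigma}$. For the other primes the factors $L_p(\sigma)/(1-p^{-2\sigma})$ exceed $\frac1{10}$ and are $1+O(p^{-2})$, so their product is $\gg1$. Each term is thus
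\[ \gg U^{4\sigma}\,U^{-12}\,U^{6(2-2\sigma)}=U^{-8\sigma}. \]
Hence $\cD(\sigma)\gg\sum_UU^{2-8\sigma}\gg(\sigma-\frac14)^{-1}$.
\end{proof}

We use Landau's theorem in the following form \cite[Lemma 15.1]{MV07}. If $A(x)\ge0$, then the function $\int_1^\infty A(x)x^{-s-1}\,dx$ is singular at its abscissa of convergence, provided that this is finite.

\begin{proof}[Proof of Theorem \ref{thm4}]
We have $\cG(\frac14)>0$ and $\zeta(\frac12)<0$. By Lemma \ref{pole} there is a $c>0$ such that
\begin{equation}\label{neg}
\cM(\sigma)\le-\frac c{\sigma-\frac14}
\end{equation}
when $\sigma>\frac14$ is close to $\frac14$.

Write $M_k=M_k^+-M_k^-$ for the decomposition into positive and negative parts. Suppose that $\int_1^YM_3^-(H)\,dH=o(Y^{5/4})$. Then $I^-(s)=\int_1^\infty M_3^-(H)H^{-s-1}\,dH$ is analytic for $\sigma>\frac14$, and $I^-(\sigma)=o((\sigma-\frac14)^{-1})$ as $\sigma$ decreases to $\frac14$. For $\frac12<\sigma<1$, \eqref{M(s)} gives
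\begin{equation}\label{landau}
\int_1^\infty\frac{M_3^+(H)}{H^{s+1}}\,dH=\cM(s)+I^-(s)-\int_0^1\frac{M_3(H)}{H^{s+1}}\,dH.
\end{equation}
The last integral is analytic for $\sigma<1$, by \eqref{mobius} and \eqref{V}. Since $\zeta(s)$ has no positive real zeros, the right side of \eqref{landau} is analytic at every point of the interval $(\frac14,1)$. By Landau's theorem the left side converges for $\sigma>\frac14$, and \eqref{landau} holds on this interval. There the left side is nonnegative, whereas by \eqref{neg} the right side tends to $-\infty$ as $\sigma$ decreases to $\frac14$. This contradiction shows that
\[ \limsup_{Y\to\infty}Y^{-\frac54}\int_1^YM_3^-(H)\,dH>0. \]

By Lemma \ref{interp} and a dyadic decomposition, it follows that
\[ \limsup_{Y\to\infty}Y^{-\frac54}\sum_{Y/2<H\le Y}M_3^-(H)>0, \]
which proves the theorem for $k=3$. For odd $k\ge5$, \eqref{variance} and \eqref{odd} give a constant $c_k>0$ such that, for large integers $H$,
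\[ M_k^-(H)\ge c_kH^{\frac{k-3}4}M_3^-(H)-O(H^{\frac{k-2}4-\eta}). \]
Summing over $Y/2<H\le Y$ completes the proof.
\end{proof}

\end{document}
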